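\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dep}{dep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Generic derivations on fields of any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the model complete theory of a field of any characteristic, with any additional structure. We give a necessary and sufficient condition on $T$ for its expansion by derivations to have a model completion. The condition is the same for one derivation, for commuting or free derivations, and for every Lie algebra of derivations assembled from finite-dimensional ones along a graph. It holds for algebraically bounded fields and for separably closed valued fields. We deduce that valued differential fields of characteristic $p$ have a model companion. On the other hand, a single Lie relation between two derivations can rule out a model companion, even though the enveloping algebra is coherent.
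\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\K$ be a structure expanding a field of characteristic $p\ge 0$, with language $L$ and theory $T$. Assume that $T$ is model complete. Fornasiero and Terzo \cite{FT} proved that, if $p=0$ and $\K$ is algebraically bounded, then the expansion of $T$ by finitely many derivations, either all commuting or subject to no relation, has a model completion. We replace these two hypotheses on $\K$ by one condition, which is necessary and sufficient in every characteristic. We also allow many more relations among the derivations.

Let $K\models T$. Call a definable set $X\subseteq K^n$ \textbf{thick} if, in some $E\succeq K$, it contains a tuple $a$ such that $da_1,\dots,da_n$ are linearly independent in the module of differentials $\Omega_{E/K}$. When $p=0$ this means that $X$ is Zariski dense. When $p>0$ it means that $X$ has a point which is $p$-independent over $K$. We say that \textbf{thickness is definable} if, for each formula $\phi(x,y)$, some formula in $y$ expresses in all models of $T$ that $\phi(x,y)$ defines a thick set.

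We record the relations among the derivations by a Lie algebra. Fix a perfect subfield $k$ of $\K$ whose elements are named by closed terms, for instance the prime field. For a Lie algebra $\fg$ over $k$, a \textbf{$\fg$-field} is a field containing $k$ on which $\fg$ acts by $k$-linear derivations. We denote by $T^{\fg}$ the theory of the models of $T$ with such an action. Its language $L^{\fg}$ has a new function symbol for each element of $\fg$.

\begin{definition}\label{def:graph}
A \textbf{graph algebra} is a Lie algebra, with a list of \textbf{vertex algebras}, obtained from $0$ (with the vertex algebra $0$) by finitely many steps of the following two kinds. Here $\fg_0$ is the algebra built so far, and $\fh$ is a subalgebra of one of its vertex algebras.
\begin{itemize}
\item[(A)] Form the amalgamated free product $\fg_0*_{\fh}\fv$, where $\fv\supseteq\fh$ is finite-dimensional, and add $\fv$ to the list.
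\item[(H)] Form the HNN extension $\langle \fg_0,t\mid [t,h]=\partial h\ (h\in\fh)\rangle$, where $\partial:\fh\to\fg_0$ is linear and $\partial[h,h']=[\partial h,h']+[h,\partial h']$.
\end{itemize}
A Lie algebra is \textbf{arboreal} if each of its finitely generated subalgebras embeds in a graph algebra.
\end{definition}

In both steps the given algebras embed in the new one \cite[Ch.~4]{BK}, \cite{LS,Wa}. Abelian, free and finite-dimensional Lie algebras are arboreal. So are the free product and the direct product of a free algebra with a finite-dimensional abelian one, which correspond to two of the monoids in \cite[\S8]{FT}. So is every algebra given by one relation $[\delta_1,\delta_2]=P(\delta_2,\dots,\delta_m)$, where $P$ is a Lie polynomial; an example is $[\delta_1,\delta_2]=[\delta_3,\delta_4]$.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\fg\neq0$ be arboreal. The following are equivalent:
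\begin{enumerate}
\item $T^{\fg}$ has a model companion;
\item $T^{\fg}$ has a model completion;
\item thickness is definable in $T$.
\end{enumerate}
Moreover, (1) implies (3) for every Lie algebra $\fg\ne0$.
\end{thm}

Condition (3) holds when $p=0$ and $\K$ is algebraically bounded, so the theorem contains that of \cite{FT}. In \S\ref{sec:examples} we verify (3) for broad classes of imperfect fields, including all separably closed valued fields. This has a consequence for a theory which is not model complete.

\begin{thm}[\S\ref{sec:cor}]\label{thm:valued}
Let $p>0$ and let $\fg\neq0$ be a finitely generated arboreal Lie algebra over $\mathbb F_p$. The theory of valued $\fg$-fields of characteristic $p$ has a model companion. In particular, this holds for valued fields with $m$ derivations, commuting or free.
\end{thm}

For modules over a ring, a model completion exists exactly when the ring is coherent \cite{ES}. One might therefore expect Theorem~\ref{thm:main} to hold whenever the enveloping algebra $U(\fg)$ is coherent. This is false, and the requirement in Definition~\ref{def:graph} that $\fh$ lie in a vertex algebra cannot simply be dropped.

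\begin{thm}[\S\ref{sec:counter}]\label{thm:counter}
Let $p=0$ and
\[
\fg=\bigl\langle s,t\ \big|\ [[s,[t,s]],[t,s]]=0\bigr\rangle .
\]
Whatever $T$ is, $T^{\fg}$ has no model companion. However, $\fg$ is obtained from a $2$-dimensional abelian algebra by two HNN extensions along $1$-dimensional subalgebras, and $U(\fg)$ is coherent.
\end{thm}

\subsection{A brief history}

For pure fields of characteristic $0$, model completions were found by Robinson \cite{Ro} for one derivation, by McGrail \cite{Mc} for commuting derivations, and by Yaffe \cite{Ya} for finite-dimensional Lie algebras. Free operators and some mixed cases are treated in \cite{MS,LM}. Tressl \cite{Tr} dealt with large model complete fields, and his theorem was extended in \cite{Mo,DL}. Guzy and Point \cite{GP} studied topological fields, among them valued fields of characteristic $0$. The closest result to ours is \cite{FT}.

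In characteristic $p$, Wood \cite{Wo} found the model companion of differential fields, and Pierce \cite{Pi} treated commuting derivations. Dobrowolski and Le\'on S\'anchez \cite{DL} allow Lie-commuting operators. Existential closedness in restricted classes of extensions, such as the separable ones, is studied in \cite{IL,LT,Go}. These results concern fields with operators and no further structure.

Several of our tools have earlier sources. The use of the surjectivity of a generic derivation to detect Zariski density comes from \cite{FT2}, where it is applied to exponential fields. Lemma~\ref{lem:prolong} is a relative form of the Riquier--Janet passivity argument, versions of which appear in \cite{Pi,DL} and \cite[\S5]{FT}. The gluing of two actions along a common subalgebra is in the spirit of interpolative fusions \cite{KTW}. Proposition~\ref{prop:large} is a characteristic $p$ counterpart of a theorem of Junker and Koenigsmann \cite{JK}.

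\section{Independence and thickness}

Let $E/K$ be a field extension. An element $y\in E$ \textbf{depends} on $S\subseteq E$ (over $K$) if $dy$ lies in the span of $dS$ in $\Omega_{E/K}$. A family is \textbf{independent}, or a \textbf{differential basis}, if its differentials are linearly independent, or form a basis. We use the following facts freely; see \cite[\S\S25--26]{Ma}.

\begin{fact}\label{fact:diff}
\begin{enumerate}
\item $y$ depends on $S$ iff $y$ is algebraic over $K(S)$ (if $p=0$), or $y\in E^p(K,S)$ (if $p>0$). In that case, derivations which agree on $K\cup S$ agree at $y$.
\item Let $E/K$ be separable, with differential basis $B$. Then $B$ is algebraically independent over $K$, and $E/K(B)$ is separable. Each derivation from $K$ to a field $E'\supseteq E$ extends uniquely to $E$ with prescribed values on $B$.
\item Dependence over $K$ is unchanged when $E$ is replaced by a separable extension. Elementary extensions are separable.
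\item A derivation $D$ of $E$ with $DK\subseteq K$ acts on $\Omega_{E/K}$ by $D(f\,dg)=Df\,dg+f\,d(Dg)$.
\end{enumerate}
\end{fact}

By (1), $y$ depends on a finite tuple $s$ iff there are a polynomial $P\in K[S,Y,C]$ and a tuple $c$ of $p$-th powers in $E$ (empty if $p=0$) such that
\begin{equation}\label{eq:witness}
P(s,y,c)=0\neq \partial_YP(s,y,c).
\end{equation}
We call $(P,c)$ a \textbf{witness}. Every derivation $D$ kills $c$. Hence $Dy$ is the unique solution of
\begin{equation}\label{eq:derived}
P^D(s,y,c)+\sum_j\partial_{S_j}P(s,y,c)\,Ds_j+\partial_YP(s,y,c)\,Dy=0,
\end{equation}
where $P^D$ is obtained by applying $D$ to the coefficients of $P$.

Define ring formulas $\dep_r(x,z)$ as follows. If $p=0$, $\dep_r$ says that $z$ lists the coefficients of a nonzero polynomial of degree at most $r$ which vanishes at $x$. If $p>0$, then $|z|=r$, and $\dep_r$ says that some $x_j$ lies in the field generated by the $p$-th powers, $z$, and the other coordinates of $x$.

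A tuple in $E\succeq K$ is dependent over $K$ iff it satisfies $\dep_r(x,c)$ for some $r$ and some $c$ in $K$. By compactness,
\begin{equation}\label{eq:thin}
X\text{ is not thick}\iff K\models\exists z\,\forall x\in X\ \dep_r(x,z)\ \text{ for some }r.
\end{equation}
So non-thickness is a disjunction of formulas in the parameters of $X$. By compactness again, thickness is definable as soon as the parameters of each thick set satisfy a formula which implies thickness.

\subsection{Examples}\label{sec:examples}

Let $p=0$ and let $\K$ be algebraically bounded. Then $X\subseteq K^n$ is thick iff $\dim X=n$, and this is a definable condition \cite{vdD}.

\begin{remark}\label{rem:finite}
Let $p>0$ and let $[\K:\K^p]$ be finite. A $p$-basis $c$ of a model $K$ remains a $p$-basis of every $E\succeq K$. Hence no subset of $K^n$ with $n\ge1$ is thick. Moreover, if $K\subseteq E$ are models of $T^{\fg}$, each $\delta\in\fg$ is defined in $K$ and in $E$ by the same ring formula, with parameters $c$ and $\delta c$. So $T^{\fg}$ is itself model complete, and Theorem~\ref{thm:main} holds in this case.
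\end{remark}

Let $Q_l(y_1,\dots,y_l)$ be the predicate for $p$-independence. Recall that a field is \textbf{large} if each curve over it with a smooth rational point has infinitely many rational points.

\begin{proposition}\label{prop:large}
Let $p>0$ and let $T$ be model complete in $L$. Thickness is definable in each of the following cases.
\begin{enumerate}
\item $\K$ is large, and $L$ consists of the ring language, constants, and the $Q_l$.
\item $\K$ has a nontrivial henselian valuation, and $L$ consists of the symbols in (1), the relation $v(x)\le v(y)$, and any relations pulled back from the value group and the residue field.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be defined over $K$, and let $a\in X(E)$ be independent over $K$. By model completeness there are a tuple $b$ in $E$ and a conjunction $\phi(x,y)$, true of $(a,b)$ and implying $x\in X$, whose conjuncts are of three kinds:
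\begin{itemize}
\item polynomial equations over $K$;
\item formulas $Q_l(y')$, with $y'$ a subtuple of $y$;
\item in case (2), the valuation relations or their negations, applied to subtuples of $y$.
\end{itemize}
Indeed, inequations and negations of $Q_l$ become equations after adding variables. In case (2), add equations saying which arguments of the valuation relations are zero and which are invertible. The conjuncts of the third kind then define an open subset of the zero set of the equations.

The extension $K(a,b)/K(a)$ is separable. So $K(a,b)=K(a,t,s)$, where the tuple $(a,t)$ is algebraically independent over $K$ and the element $s$ is separably algebraic over $K(a,t)$. Choose polynomials $P,H$ and a tuple of polynomials $F$ over $K$ such that $P$ is irreducible, $P(a,t,s)=0\neq H(a,t,s)$, $\partial_sP$ divides $H$, and $b=(F/H)(a,t,s)$. Let $Z$ be the set defined by $P=0\ne H$. The following are first-order properties of the parameters, and they hold in $K$:
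\begin{itemize}
\item $\partial_sP$ divides $H$, and $\phi$ implies $x\in X$;
\item the equations in $\phi(x,F/H)$ hold at every point of $Z$;
\item $\phi(x,F/H)$ holds at some point $(x_0,t_0,s_0)$ of $Z$.
\end{itemize}
We show that they imply that $X$ is thick, for any parameters in any model $K'$.

By Remark~\ref{rem:finite} we may assume that the imperfection degree is infinite. Take $E'\succeq K'$ containing a tuple $u$, of the same length as $x$, which is independent over $K'$. Consider the curve over $E'$
\[
C=\{(\sigma,s):(x_0+\sigma^pu,\ t_0,\ s)\in Z\}.
\]
It contains $(0,s_0)$, and $\sigma$ is an \'etale coordinate on it. At an $E'$-point with $\sigma\neq0$, the tuple $x=x_0+\sigma^pu$ is independent over $K'$, because $dx=\sigma^p\,du$. It remains to find such a point at which $\phi$ holds.

Let $Q_l(y')$ be a conjunct of $\phi$. Since it holds at $(0,s_0)$, there are derivations $D_1,\dots,D_l$ of $K'$ with $\det(D_iy'_j)=1$ at that point. Extend them to $E'$ so that they kill $u$. At every $E'$-point of $C$ we have $D_ix=D_ix_0$, and $D_is$ is found by differentiating $P=0$. Therefore $\det(D_iy'_j)$ is given by a regular function on $C$, equal to $1$ at $(0,s_0)$. Wherever this function is nonzero, $Q_l(y')$ holds.

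In case (1), largeness gives an $E'$-point of $C$ with $\sigma\ne0$ at which all these functions are nonzero. In case (2), the implicit function theorem gives such points arbitrarily close to $(0,s_0)$, so the remaining conjuncts can also be satisfied.
\end{proof}

Case (1) covers separably closed fields of infinite imperfection degree \cite{Er}. Case (2) covers $\mathrm{SCVF}_{p,\infty}$, the theory of separably closed nontrivially valued fields of infinite imperfection degree. This theory is complete, and it is model complete once the $Q_l$ are added \cite{Ho}. On the other hand, by \eqref{eq:thin}, thickness is not definable if $p>0$ and $\K$ defines a family of finite $p$-independent sets of unbounded size.

\subsection{Assumptions}
From now on:
\begin{itemize}
\item $T$ is complete and model complete;
\item either $p=0$ or $[\K:\K^p]$ is infinite (see Remark~\ref{rem:finite}). Hence every model of $T$ has elementary extensions containing arbitrarily large independent families.
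\end{itemize}
Definability of thickness is assumed only where stated.

\section{Generic derivations}

\subsection{Model completion}
The theory $T^{\fg}$ is inductive, so the following standard criterion applies to it (see \cite{ES}).

\begin{fact}\label{fact:MC}
An inductive theory has a model companion iff its existentially closed models are closed under ultraproducts. The companion then axiomatizes these models. It is a model completion if the models of the theory have the amalgamation property.
\end{fact}

Let $\delta\mapsto D_\delta$ be a linear map from $\fg$ to the derivations of a field $E$. Each \textbf{curvature} $[D_\delta,D_\eps]-D_{[\delta,\eps]}$ is a derivation. So the map is an action as soon as the curvatures vanish on a subfield $K$ and on a differential basis of $E/K$.

\begin{lemma}\label{lem:basic}
Let $\fg$ be any Lie algebra.
\begin{enumerate}
\item Let $E\models T$, and let $\fg$ act on a purely transcendental extension $E(Y)$. The action extends to some $E'\succeq E$ which is separable over $E(Y)$.
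\item The models of $T^{\fg}$ have the amalgamation property.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Realize $Y$ as an independent family in some $E'\succeq E$, and complete it to a differential basis $Y\cup B$ of $E'/E$. Extend each derivation by $0$ on $B$.

(2) Let $K\subseteq E_1,E_2$. Embed $E_1$ and $E_2$ over $K$ in a model $E$ of $T$ so that the $L$-type of $E_2$ over $E_1$ is finitely satisfiable in $K$. Using the formulas $\dep_r$, we see that a differential basis $B_1$ of $E_1/K$ is independent over $E_2$. Complete it to a differential basis $B_1\cup B$ of $E/E_2$. Extend each derivation from $E_2$ to $E$, with the values it has in $E_1$ on $B_1$ and with value $0$ on $B$. The extension agrees with the given derivation on $E_1$. The curvatures vanish on $E_2$, on $B_1$ and on $B$.
\end{proof}

\subsection{The axioms}
For one derivation, the scheme (\texttt{Wide}) of \cite{FT} carries over with thickness in place of dimension. It is first order when thickness is definable.

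\begin{proposition}
A model $K$ of $T$ with a derivation $\delta$ is existentially closed iff, for every $L(K)$-definable $W\subseteq K^n\times K^n$ whose first projection is thick, there is $a\in K^n$ with $(a,\delta a)\in W$.
\end{proposition}

\begin{proof}
Given such a $W$, take $(a,b)\in W(E)$ with $a$ independent, and extend $\delta$ so that $\delta a=b$. This proves necessity.

For sufficiency, it is enough to solve in $K$ every condition $(x,\delta x)\in W$ which has a solution $a$ in an extension. Let $a_{\cF}$ be a maximal independent subtuple of $a$, and choose witnesses for the dependence of the other coordinates on it. Let $W'$ be the set of $(x_{\cF},y_{\cF})$ which extend to some $(x,y)\in W$ satisfying \eqref{eq:witness} and \eqref{eq:derived} for the chosen polynomials and some $p$-th powers $c$, with $y$ in place of $Dx$. The first projection of $W'$ is thick. So $W'$ has a point in $K$ with $y_{\cF}=\delta x_{\cF}$. Then \eqref{eq:derived} gives $y=\delta x$.
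\end{proof}

\section{Several derivations}

\subsection{Rankings and leaders}
Let $\fv$ be a Lie algebra with a well-ordered basis $\Delta$, and let $\Theta$ be the free commutative monoid on $\Delta$. Writing factors in increasing order identifies $\Theta$ with the Poincar\'e--Birkhoff--Witt basis of $U(\fv)$. For a set $J$ of unknowns, the set of \textbf{indices} $I=\Theta\times J$ is a $k$-basis of the free $U(\fv)$-module on $J$. We write $\delta\mu$ for the commutative product and $\delta\cdot\mu$ for the module product.

A \textbf{ranking} is a well-order of $I$ such that, for all $\delta\in\Delta$:
\begin{itemize}
\item $\mu<\delta\mu$, and $\mu<\nu$ implies $\delta\mu<\delta\nu$;
\item $\delta\cdot\mu-\delta\mu$ is a linear combination of indices smaller than $\delta\mu$.
\end{itemize}
The leading terms of $\delta\cdot\eps\cdot\mu$ and $\eps\cdot\delta\cdot\mu$ cancel. Therefore
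\begin{equation}\label{eq:bracket}
\gamma\mu<\delta\eps\mu\quad\text{whenever $\gamma\in\Delta$ occurs in $[\delta,\eps]$.}
\end{equation}

Given a subalgebra $\fh$, take $\Delta=\Delta_0\cup\Delta_1$, where $\Delta_0$ is a basis of $\fh$ and precedes $\Delta_1$. The \textbf{weight} of $(\theta,j)$ is the number of factors of $\theta$ in $\Delta_1$. The \textbf{standard ranking} compares, in this order: the weight; the degree of $\theta$; the exponent of the largest element of $\Delta$ at which the two monomials differ; and $j$, in some well-order of $J$. It is a ranking, because replacing two adjacent factors by their bracket lowers the degree and does not raise the weight.

The indices of weight at most $n$ form an initial segment $I_n$. They span the free $U(\fh)$-module on those indices of $I_n$ which have no factor in $\Delta_0$, and the induced order is a ranking for $\fh$.

Let $K\subseteq E$ be $\fv$-fields and let $a\in E^J$. For $\nu=(\theta,j)$ put $\nu a=\theta a_j$. Given a ranking, call $\nu$ a \textbf{leader} of $a$ if $\nu a$ depends over $K$ on $\{\mu a:\mu<\nu\}$, and \textbf{free} otherwise.

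Let $E[\fv]=E\otimes_kU(\fv)$ be the ring in which $\delta f=f\delta+\delta(f)$. By Fact~\ref{fact:diff}(4) it acts on $\Omega_{E/K}$. Let $N(a)$ be the left module of $E[\fv]$-linear relations among the $da_j$. The leaders are the leading indices of the nonzero elements of $N(a)$, so they are closed under multiples. If $\Delta$ and $J$ are finite, Dickson's Lemma shows that only finitely many leaders are minimal for divisibility.

Let $\cB\subseteq I$ be closed under multiples and let $\nu\in I$. Define a graph $G_\nu$ as follows. Its vertices are the $\delta\in\Delta$ with $\nu\in\delta\cB$, and $\delta\ne\eps$ are adjacent if $\nu\in\delta\eps\cB$.

\begin{remark}\label{rem:graph}
Let $\nu\in\cB$. Suppose that the exponent of $\delta$ in $\nu$ exceeds its exponent in every minimal element of $\cB$. Then $\delta$ is a vertex of $G_\nu$, and it is adjacent to all the other vertices.
\end{remark}

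\subsection{Proof preliminaries}
The first lemma extends an action from $\fh$ to $\fv$ without adding algebraic elements. This is what allows us to stay within the models of $T$.

\begin{lemma}\label{lem:prolong}
Let $\fh\subseteq\fv$ be Lie algebras of any dimension. Let $K$ be a $\fv$-field and $E$ a separable $\fh$-field extension of $K$. Give $I$ the standard ranking, let $\cB\subseteq I$ be closed under multiples, and put $\cF=I\setminus\cB$. Let $x$ be a $U(\fh)$-linear map from the span of $I_n$ to $E$, and write $x_\nu=x(\nu)$. Assume:
\begin{enumerate}
\item[(a)] for $\nu\in I_n$, $x_\nu$ depends on $\{x_\mu:\mu<\nu\}$ iff $\nu\in\cB$;
\item[(b)] for $\nu\in\cB\setminus I_n$, the graph $G_\nu$ is nonempty and connected;
\item[(c)] for $\nu\in I_n$, every component of $G_\nu$ has a vertex $\delta$ which lies in $\Delta_0$ or is \textbf{good}. Writing $\nu=\delta\omega$, this means that $Dx_\omega=x(\delta\cdot\omega)$ for every derivation $D$ of $E$ which extends $\delta|_K$ and satisfies $Dx_\mu=x(\delta\cdot\mu)$ for all $\mu\in\cF$ below $\omega$.
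\end{enumerate}
Then $\fv$ acts on a purely transcendental extension of $E$, extending its action on $K$ and the action of $\fh$ on $E$. Moreover, the tuple $a=(x_{(1,j)})_{j\in J}$ satisfies $\nu a=x_\nu$ for $\nu\in I_n$, and $(\mu a)_{\mu\in\cF}$ is independent over $K$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We arrange that $(x_\mu)_{\mu\in\cF\cap I_n}$ is a differential basis of $E/K$. Complete it to one by a set $B$, and add the elements of $B$ to $J$ as new unknowns. Give a new index $(\theta,b)$ its usual weight plus $n$. Among indices of the same weight, put the new ones last and order them in the standard way. Put $(\theta,b)$ in $\cB$ iff $\theta$ has a factor in $\Delta_0$. For $(\theta,b)$ of weight $n$, let $x_{(\theta,b)}=\theta b$.

Conditions (a) and (c) persist. For (b), a new index in $\cB\setminus I_n$ has a factor in $\Delta_1$, and Remark~\ref{rem:graph} applies to that factor.

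\emph{Step 2.} Adjoin indeterminates $x_\mu$, for $\mu\in\cF\setminus I_n$, to obtain a field $E'$. Then $(x_\mu)_{\mu\in\cF}$ is a differential basis of $E'/K$. By induction on $\nu$ we define the missing $x_\nu$, extending $x$ linearly. We ensure that for $\nu\in\cB$ the element $x_\nu$ depends on the earlier ones, and that the following holds.
\begin{itemize}
\item[$(*_\nu)$] Let $\nu=\delta\omega$. If a derivation $D$ of $E'$ extends $\delta|_K$ and satisfies $Dx_\mu=x(\delta\cdot\mu)$ for all $\mu\in\cF$ with $\mu\le\omega$, then $Dx_\omega=x(\delta\cdot\omega)$.
\end{itemize}
This is trivial when $\omega\in\cF$, so let $\nu\in\cB$. For each $\delta\in\Delta$, choose a derivation $D_\delta$ of $E'$ extending $\delta|_K$, with $D_\delta x_\mu=x(\delta\cdot\mu)$ for all $\mu\in\cF$ such that $\delta\mu<\nu$. By induction,
\begin{equation}\label{eq:below}
D_\delta x_\mu=x(\delta\cdot\mu)\quad\text{for all }\mu\in I\text{ with }\delta\mu<\nu .
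\end{equation}
For a vertex $\delta$ of $G_\nu$, with $\nu=\delta\omega$, put
\[
y_\delta=D_\delta x_\omega-x(\delta\cdot\omega-\nu).
\]
Since $x_\omega$ depends on the $x_\mu$ with $\mu\in\cF$ and $\mu<\omega$, the element $y_\delta$ does not depend on the choice of $D_\delta$. By Fact~\ref{fact:diff}(4), $y_\delta$ depends on $\{x_\mu:\mu<\nu\}$. Condition $(*_\nu)$ says that $x_\nu=y_\delta$ for every vertex $\delta$.

We claim that $y_\delta=y_\eps$ when $\delta$ and $\eps$ are adjacent. Write $\nu=\delta\eps\omega'$ with $\omega'\in\cB$, and let $C=[D_\delta,D_\eps]-D_{[\delta,\eps]}$. By \eqref{eq:bracket} and \eqref{eq:below}, $C$ kills $x_\mu$ for all $\mu<\omega'$. It also kills $K$, so it kills $x_{\omega'}$. The same two formulas give
\begin{align*}
D_\delta D_\eps x_{\omega'}&=y_\delta+x(\delta\cdot\eps\cdot\omega'-\nu),\\
D_\eps D_\delta x_{\omega'}&=y_\eps+x(\eps\cdot\delta\cdot\omega'-\nu),\\
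D_{[\delta,\eps]}x_{\omega'}&=x([\delta,\eps]\cdot\omega').
\end{align*}
Hence $0=Cx_{\omega'}=y_\delta-y_\eps$, which proves the claim.

If $\nu\notin I_n$, by (b) we may define $x_\nu$ to be the common value of the $y_\delta$. If $\nu\in I_n$, then $x_\nu=y_\delta$ for every good vertex $\delta$. Every vertex $\delta\in\Delta_0$ is good, since the given action of $\delta$ on $E$ is one of the derivations $D$ in (c). So $(*_\nu)$ follows from (c) and the claim.

\emph{Step 3.} Let $\delta\in\Delta$ act on $E'$ by extending $\delta|_K$ and setting $\delta x_\mu=x(\delta\cdot\mu)$ for all $\mu\in\cF$. By the conditions $(*_\nu)$, the same formula holds for all $\mu\in I$. So the curvatures vanish on $K$ and on a differential basis, and we have an action. For $\delta\in\Delta_0$ it agrees with the given one on $K$ and on a differential basis of $E/K$, hence on $E$.
\end{proof}

Taking $J=\emptyset$ and applying Lemma~\ref{lem:basic}(1), we obtain the following.

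\begin{corollary}\label{cor:ext}
Let $\fh\subseteq\fv$ be any Lie algebras, and let $K$ be a $\fv$-field. Let $E\models T^{\fh}$ be a separable $\fh$-field extension of $K$. Then some model of $T^{\fv}$ extends both $E$ and the $\fv$-field $K$. In particular, taking $K=k$, every model of $T^{\fh}$ extends to a model of $T^{\fv}$.
\end{corollary}

The next lemma is the analogue for step (H). We extend $\partial$ to a map $U(\fh)\to U(\fg_0)$ by the Leibniz rule.

\begin{lemma}\label{lem:HNN}
Let $\fg$ be obtained from $\fg_0$ by step (H). Let $K\subseteq E$ be models of $T^{\fg_0}$, and let $t:K\to E$ be a derivation such that $th-ht=\partial h$ on $K$ for all $h\in\fh$. Let $a,a'\in E^m$, and fix a ranking for $\fh$. For $w\in U(\fh)^m$ put
\[
x(w)=wa,\qquad y(w)=wa'+(\partial w)a .
\]
Assume that every extension of $t$ to $E$ which satisfies $tx(\mu)=y(\mu)$ for the free indices $\mu$ of $a$ also satisfies it for the minimal leaders. Then $E$ extends to a model of $T^{\fg}$ in which $t$ extends the given map and $ta=a'$.
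\end{lemma}

\begin{proof}
Complete the $x(\mu)$, with $\mu$ free, to a differential basis of $E/K$ by a set $B$. Let $Z=(z_b)_{b\in B}$ be indeterminates. Extend $t$ to a derivation $E\to E(Z)$ by $tx(\mu)=y(\mu)$ for $\mu$ free, and $tb=z_b$. Extend each $h\in\fh$ to $E(Z)$ by $hz_b=t(hb)-(\partial h)b$. Then $C_h=th-ht-\partial h$ is a derivation $E\to E(Z)$ which kills $K$ and $B$.

Put $e(w)=tx(w)-y(w)$. Since $y(h\cdot w)=hy(w)+(\partial h)x(w)$, we have
\[
C_hx(w)=e(h\cdot w)-he(w).
\]
We show by induction that $e(\nu)=0$ for every index $\nu$. This holds for free indices and for minimal leaders. Otherwise $\nu=h\omega$, with $\omega$ a leader. By induction, $C_h$ kills $x(\mu)$ for $\mu<\omega$, so it kills $x(\omega)$. Thus $e(h\cdot\omega)=0$, and so $e(\nu)=0$.

It follows that $ta=a'$ and that $C_h=0$. From $ht=th-\partial h$ on $E$ we get
\[
(hh'-h'h)t=t[h,h']-[\partial h,h']-[h,\partial h']=t[h,h']-\partial[h,h'] .
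\]
The right-hand side is the element $[h,h']$ of $\fh$ composed with $t$. Evaluating at $b\in B$, we see that the curvatures kill $z_b$. So $\fh$ acts on $E(Z)$.

By Lemma~\ref{lem:basic}(1) and Corollary~\ref{cor:ext}, the $\fh$-field $E(Z)$ lies in a model $E_1\supseteq E$ of $T^{\fg_0}$. Repeat the construction with $t:E\to E_1$ and with empty tuples $a,a'$, and so on. The union of the resulting chain is the required model.
\end{proof}

Now let $K=\prod_iK_i/\mathcal U$ be an ultraproduct. If $\phi$ is a formula or a polynomial with parameters in $K$, we write $\phi_i$ for the result of replacing them by their representatives in $K_i$.

Let $\fv$ be finite-dimensional and let $a$ be a finite tuple in a $\fv$-field. A \textbf{test} in $\fv$ consists of a subalgebra $\fh\subseteq\fv$, a subtuple of $a$, and a ranking for these. Its \textbf{outcome} is the corresponding set of leaders. Outcomes do not change in separable extensions. A \textbf{$\fv$-condition} is a ring formula with parameters in $K$, applied to finitely many derivatives $\nu x$.

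\begin{lemma}\label{lem:tests}
Let the $K_i$ be $\fv$-fields, and let $a$ be a finite tuple in a $\fv$-field $E\supseteq K$. Fix a ranking for $\fv$, and let $\cF$ be the set of free indices of $a$. Fix finitely many tests in $\fv$. There is a $\fv$-condition $\chi$, true of $a$, such that the following holds for almost all $i$. If a tuple $a_i$ in a $\fv$-field $E_i\supseteq K_i$ satisfies $\chi_i$, and $(\mu a_i)_{\mu\in\cF}$ is independent over $K_i$, then each test has the same outcome for $a_i$ over $K_i$ as for $a$ over $K$.
\end{lemma}

\begin{proof}
For each minimal leader $\pi$, choose a witness $(P_\pi,c)$ for the dependence of $\pi a$ on smaller derivatives. Then $\ell_\pi=\sum_\mu(\partial_\mu P_\pi)\,\mu$, with the coefficients evaluated at the derivatives of $a$ and at $c$, belongs to $N(a)$ and has leading index $\pi$. Division by the $\ell_\pi$ leaves a remainder supported on $\cF$, and no nonzero element of $N(a)$ is supported on $\cF$. So the $\ell_\pi$ generate $N(a)$. If $a_i$ satisfies the same relations \eqref{eq:witness} for some $p$-th powers $c_i$, and $(\mu a_i)_{\mu\in\cF}$ is independent, the same argument shows that the corresponding $\ell_{\pi,i}$ generate $N(a_i)$.

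The outcome of a test $(\fh,J_0,<)$ is the set of leading indices of $N(a)\cap E[\fh]^{J_0}$. It is computed from the $\ell_\pi$ by Buchberger's algorithm, which is valid for left submodules of free modules over these rings \cite{BGV}. First compute a Gr\"obner basis of $N(a)$ for the standard ranking of $\fh\subseteq\fv$, modified so that the unknowns in $J_0$ precede all the others. Its elements in $E[\fh]^{J_0}$ generate the intersection. Then compute a Gr\"obner basis of the intersection for $<$.

This computation consists of finitely many field operations, applications of derivations, and comparisons with $0$. Each comparison asks whether a certain polynomial over $K$ vanishes at $c$ and at finitely many derivatives of $a$. This polynomial is obtained by formal differentiation, with $c$ treated as constant. Let $\chi$ say that there are $p$-th powers $c$ for which the relations \eqref{eq:witness} hold and all these comparisons have the same answers. For almost all $i$, the computation starting from the $\ell_{\pi,i}$ then runs in the same way and returns the same leading indices.
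\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first show that solvability passes from an ultraproduct to its factors. The tests are included so that the induction can continue.

\begin{proposition}\label{prop:transfer}
Assume that thickness is definable. Let $\fg$ be a graph algebra, and let $K=\prod_iK_i/\mathcal U$ with $K_i\models T^{\fg}$. Let $E\supseteq K$ be a model of $T^{\fg}$, and let $a\in E^m$ satisfy an existential $L^{\fg}(K)$-formula $\phi$. Fix finitely many tests, each in a vertex algebra. Then, for almost all $i$, some model $E_i\supseteq K_i$ of $T^{\fg}$ contains a tuple $a_i$ which satisfies $\phi_i$ and gives the same outcomes as $a$.
\end{proposition}

\begin{proof}
We use induction on the construction of $\fg$. We may lengthen $a$ at will. Recall that every $L$-formula is equivalent to an existential one.

\emph{The case $\fg=0$.} Apply Lemma~\ref{lem:tests} with $\fv=0$. It gives a formula $\chi$, and $a_{\cF}$ is a maximal independent subtuple of $a$. The projection to the coordinates in $\cF$ of the set defined by $\phi\wedge\chi$ is thick. Since thickness is definable, the corresponding set over $K_i$ is thick for almost all $i$. This gives $a_i$.

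\emph{Step (A): $\fg=\fg_0*_{\fh}\fv$.} After lengthening $a$, we may assume that $\phi=\phi_0\wedge\psi$, where $\phi_0$ is an existential $L^{\fg_0}(K)$-formula and $\psi$ is a $\fv$-condition. Take the standard ranking for $\fh\subseteq\fv$, and let $\cB$ be the set of leaders of $a$. Let $\chi$ be given by Lemma~\ref{lem:tests} for the tests in $\fv$. Choose $r$ bounding every exponent in the minimal leaders and in the indices occurring in $\psi\wedge\chi$. Put $n=r|\Delta_1|$.

Consider the pairs $(\delta,\omega)$ such that $\omega\in\cB$, $\delta\omega\in I_n$, and all $\Delta_0$-exponents of $\delta\omega$ are at most $r$. There are finitely many. For each, choose a witness for the dependence of $\omega a$ on smaller free derivatives. Write down \eqref{eq:witness} and \eqref{eq:derived} for $D=\delta$, expanding each $\delta\cdot\mu$ in the basis $I$, and quantify existentially over the $p$-th powers. Let $\rho$ be the conjunction of these $\fv$-conditions. It is true of $a$, and it involves only indices in $I_n$.

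Let $b$ be the finite tuple of the $\nu a$ such that $\nu\in I_n$ has no factor in $\Delta_0$; it contains $a$. Every $\nu a$ with $\nu\in I_n$ is an $\fh$-derivative of a coordinate of $b$. So $\phi_0\wedge\psi\wedge\chi\wedge\rho$ can be read as an existential $L^{\fg_0}(K)$-formula about $b$. Apply the inductive hypothesis to this formula, to the given tests in the vertex algebras of $\fg_0$, and to one further test: $\fh$, the whole tuple $b$, and the ranking induced on $I_n$. For almost all $i$ we obtain a model $E_i^0\supseteq K_i$ of $T^{\fg_0}$ and a tuple $b_i$ in it.

The tuple $b_i$ defines a $U(\fh)$-linear map $x$ from the span of $I_n$ to $E_i^0$. We check the hypotheses of Lemma~\ref{lem:prolong} over $K_i$.
\begin{itemize}
\item Condition (a) is the outcome of the additional test.
\item An index outside $I_n$ has a $\Delta_1$-exponent greater than $r$, so (b) follows from Remark~\ref{rem:graph}.
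\item Let $\nu\in\cB\cap I_n$. If some $\Delta_0$-exponent of $\nu$ exceeds $r$, then $G_\nu$ is connected and meets $\Delta_0$, by Remark~\ref{rem:graph}. Otherwise $\rho_i$ and \eqref{eq:derived} show that all vertices of $G_\nu$ are good. This gives (c).
\end{itemize}
By Lemmas \ref{lem:prolong} and \ref{lem:basic}(1), there is a model $E_i^1\supseteq K_i$ of $T^{\fv}$ which extends the $\fh$-field $E_i^0$. In it, the subtuple $a_i$ of $b_i$ satisfies $\psi_i\wedge\chi_i$, and $(\mu a_i)_{\mu\notin\cB}$ is independent. By Lemma~\ref{lem:tests}, the tests in $\fv$ have the required outcomes.

Now apply Corollary~\ref{cor:ext} alternately to $\fh\subseteq\fg_0$ and to $\fh\subseteq\fv$. We get an $L$-elementary chain $E_i^0\subseteq E_i^1\subseteq E_i^2\subseteq\cdots$ of $\fh$-fields, whose even terms form a chain of $\fg_0$-fields and whose odd terms form a chain of $\fv$-fields. On the union $E_i$ the two actions agree on $\fh$, so they define an action of $\fg$. The formula $\phi_i$ and the outcomes of the tests are preserved.

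\emph{Step (H).} We may assume that the tuple has the form $(a,a')$, and that $\phi$ is $\phi_0(x,x')\wedge tx=x'$, with $\phi_0$ an existential $L^{\fg_0}(K)$-formula. Fix a ranking for $\fh$ and the tuple $a$, and add it to the tests. In the notation of Lemma~\ref{lem:HNN}, we have $tx(\mu)=y(\mu)$ in $E$ for every index $\mu$.

For each minimal leader of $a$, choose a witness for its dependence on smaller free derivatives. Add to $\phi_0$ the relations \eqref{eq:witness} and \eqref{eq:derived} for $D=t$, with $y(\mu)$ in place of $tx(\mu)$ and with the $p$-th powers quantified existentially. The result is an existential $L^{\fg_0}(K)$-formula true of $(a,a')$. By induction we obtain, for almost all $i$, a model of $T^{\fg_0}$ extending $K_i$ and a solution $(a_i,a_i')$ in it with the same outcomes. The added relations give the hypothesis of Lemma~\ref{lem:HNN}, which provides $E_i$.
\end{proof}

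\begin{corollary}\label{cor:transfer}
Assume that thickness is definable and that $\fg$ is arboreal. Let $K=\prod_iK_i/\mathcal U$ with $K_i\models T^{\fg}$. If an existential $L^{\fg}(K)$-sentence $\phi$ holds in a model $E\supseteq K$ of $T^{\fg}$, then for almost all $i$ the sentence $\phi_i$ holds in a model of $T^{\fg}$ extending $K_i$.
\end{corollary}

\begin{proof}
The derivations occurring in $\phi$ generate a subalgebra $\mathfrak f$, which embeds in a graph algebra $\mathfrak G$. By Corollary~\ref{cor:ext}, the $\mathfrak f$-field $K_i$ extends to a model $K_i'$ of $T^{\mathfrak G}$. Let $K'$ be the ultraproduct of the $K_i'$. Amalgamate $E$ and $K'$ over $K$ as models of $T^{\mathfrak f}$, and apply Corollary~\ref{cor:ext} over $K'$. This shows that $\phi$ holds in a model of $T^{\mathfrak G}$ extending $K'$.

By Proposition~\ref{prop:transfer}, for almost all $i$ the sentence $\phi_i$ holds in a model of $T^{\mathfrak G}$ extending $K_i'$. Restrict its action to $\mathfrak f$, and apply Corollary~\ref{cor:ext} to $\mathfrak f\subseteq\fg$ over $K_i$.
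\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(3)\Rightarrow(2)$. By Corollary~\ref{cor:transfer}, an ultraproduct of existentially closed models of $T^{\fg}$ is existentially closed. Now apply Fact~\ref{fact:MC} and Lemma~\ref{lem:basic}(2).

$(2)\Rightarrow(1)$ is immediate.

$(1)\Rightarrow(3)$. Let $\fg$ be any nonzero Lie algebra, let $0\ne\delta\in\fg$, and let $T^*$ be the model companion. Let $K\models T^*$ and let $X\subseteq K^n$ be $L(K)$-definable. We claim that $X$ is thick iff $\delta(X)=K^n$.

Suppose that $X$ is thick, and let $v\in K^n$. Take an independent point $a$ of $X$ in an $L$-elementary extension, and extend $\delta$ so that $\delta a=v$. By Corollary~\ref{cor:ext}, applied to $k\delta\subseteq\fg$, and by existential closedness, $v\in\delta(X)$.

Suppose that $\delta(X)=K^n$. Adjoin to $K$ differential indeterminates $v_1,\dots,v_n$ for $\delta$. By Lemma~\ref{lem:basic}(1) and Corollary~\ref{cor:ext}, there is a model $E\supseteq K$ of $T^*$ in which all the $\delta^jv_l$ are independent over $K$. Since $T^*$ is model complete, $v=\delta a$ for some $a\in X(E)$. If $a$ were dependent, say with $a_n$ depending on the other coordinates, then by Fact~\ref{fact:diff}(4) all the $\delta^ja_l$ with $j\le n$ would depend on those with $l<n$. There are only $n^2-1$ of the latter. But the $n^2$ elements $\delta^ja_l$ with $1\le j\le n$ are independent. So $a$ is independent, and $X$ is thick.

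By the claim, in $T^*$ the disjunction in \eqref{eq:thin} is equivalent to a single formula in the parameters of $X$. By compactness it is equivalent to a finite subdisjunction. Every model of $T$, with the zero action, embeds $L$-elementarily in a model of $T^*$. So the same equivalence holds in $T$.
\end{proof}

\subsection{Corollaries}\label{sec:cor}

\begin{remark}
In \cite{FT} the derivations have prescribed values on the definable closure of $\emptyset$. After naming its elements, this amounts to adding quantifier-free sentences to $T^{\fg}$. Adding the same sentences to the model completion gives the model completion of the new theory.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:valued}]
Let $S$ be the theory of valued $\fg$-fields of characteristic $p$, in the ring language with the relation $v(x)\le v(y)$ and the derivations. It is inductive. Let $T=\mathrm{SCVF}_{p,\infty}$, in the language with the $Q_l$. Thickness is definable in $T$ by Proposition~\ref{prop:large}.

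Every model of $S$ extends to a model of $T^{\fg}$: adjoin infinitely many transcendental constants, extend the valuation so that it is nontrivial, and take the separable closure.

Let $K$ be an existentially closed model of $S$. By the previous paragraph, it is separably closed and nontrivially valued. Let $0\neq\delta\in\fg$. Adjoin differential indeterminates for $\delta$ and apply Lemma~\ref{lem:prolong} with $J=\emptyset$. We obtain an extension containing $x_1,\dots,x_n$ such that $\det(\delta^{p^l}x_j)_{1\le l,j\le n}\ne0$. So $K$ also contains such elements. They are $p$-independent, because the $\delta^{p^l}$ are derivations. Hence $K\models T$. Moreover, every constant $c$ of $K$ is a $p$-th power. Otherwise the action would extend to the field $K[X]/(X^p-c)$, with $X$ constant.

Now let $K$ be an ultraproduct of existentially closed models $K_i$ of $S$. Then $K\models T^{\fg}$. Since $\fg$ is finitely generated, the field of constants of $K$ is $K^p$. Let $\phi$ be an existential sentence over $K$ which holds in a model $E\supseteq K$ of $S$. We may assume that $E\models T^{\fg}$.

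The field $K$ and the constants of $E$ are linearly disjoint over the constants of $K$; to see this, differentiate a shortest linear relation. So $K$ and $E^p$ are linearly disjoint over $K^p$, that is, $E/K$ is separable. Thus $K\subseteq E$ is an extension of models of $T^{\fg}$. By Corollary~\ref{cor:transfer}, for almost all $i$ the sentence $\phi_i$ holds in an extension of $K_i$, and hence in $K_i$. So $K\models\phi$, and Fact~\ref{fact:MC} applies.
\end{proof}

\section{One relation with no model companion}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $\xi=[t,s]$ and $\sigma=[s,\xi]$, so that the relation reads $[\sigma,\xi]=0$. Start from the abelian algebra $k\xi\oplus k\sigma$. Adjoin $s$ by an HNN extension along $k\xi$, and then $t$ by an HNN extension along $ks$. The result is $\fg$. An HNN extension has a coherent enveloping algebra if that of the base is coherent and that of the associated subalgebra is Noetherian \cite[Thm.~C]{KM}. So $U(\fg)$ is coherent.

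Suppose that $T^{\fg}$ has a model companion, and let $K$ be an $\aleph_1$-saturated model of it. The action extends to $K(w_0,w_1,\dots)$ by $sw_j=w_{j+1}$ and $tw_j=0$. By Lemma~\ref{lem:basic}(1), existential closedness and saturation, there is $w\in K$ such that
\begin{equation}\label{eq:w}
(s-\xi)s^{N+1}w\ne0\quad\text{for all }N\in\N .
\end{equation}
For a constant $\lambda\in K$, consider the following system in one unknown $u$:
\begin{equation}\label{eq:system}
su=-\lambda\,\xi u,\qquad \sigma u=\xi^2u,\qquad tu=w .
\end{equation}

\emph{If $\lambda=N\in\N$, there is no solution.} Let $u$ be one. Since $\sigma$ commutes with $\xi$, we have $s\xi^j=\xi^js+j\xi^{j-1}\sigma$. Therefore
\[
s\,\xi^ju=(j-N)\,\xi^{j+1}u .
\]
In particular $s^{N+1}u=0$. Applying $t$ gives
\[
0=s^{N+1}w+\sum_{j=0}^Ns^j\xi s^{N-j}u .
\]
So $s^{N+1}w$ is a rational multiple of $\xi^{N+1}u$. But $s-\xi$ kills $\xi^{N+1}u$. This contradicts \eqref{eq:w}.

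\emph{If $\lambda\notin\N$, there is a solution.} Extend $\xi$ and $s$ to $K(u_0,u_1,\dots)$ by
\[
\xi u_j=u_{j+1},\qquad su_j=(j-\lambda)u_{j+1}.
\]
Then $[s,\xi]u_j=u_{j+2}$, so $[s,\xi]$ commutes with $\xi$. Extend $t$ by $tu_0=w$ and
\[
(j-\lambda)\,tu_{j+1}=s(tu_j)+u_{j+1}.
\]
This recursion says that $[t,s]u_j=\xi u_j$. So we have an action of $\fg$, and $u_0$ solves \eqref{eq:system}. By Lemma~\ref{lem:basic}(1) and existential closedness, there is a solution in $K$.

Hence $\N$ is definable in $K$, as the set of constants $\lambda$ for which \eqref{eq:system} has no solution. This contradicts $\aleph_1$-saturation.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:main} settles the dependence on $T$ for arboreal algebras, but its hypothesis on $\fg$ is only a sufficient one. Theorem~\ref{thm:counter} shows that coherence of $U(\fg)$ is not the right condition, and we have not found an exact one.

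\begin{problem}
Assume that thickness is definable in $T$ and that $\K$ itself is thick. For which Lie algebras $\fg$ does $T^{\fg}$ have a model completion? Does the answer depend only on $\fg$?
\end{problem}

The transfer of stability and NIP in \cite{FT} rests on reducing every formula to an $L$-formula in the derivatives of its variables. In characteristic $p$, the derivatives of an element give no information about those of its $p$-th root, so another argument is needed.

\begin{problem}
Let $p>0$ and let $T$ be NIP, with definable thickness. Is the model completion of $T^{\fg}$ NIP for every arboreal $\fg$?
\end{problem}

\end{document}
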